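\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}_{g,n}}
\newcommand{\KK}{\mathcal{K}_{g,n}}
\newcommand{\dm}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

\begin{document}
\title{The range of nontriviality of the Batalin-Vilkovisky classes on compactified moduli spaces of Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A contractible differential graded Frobenius algebra produces cohomology classes on Looijenga's compactification of the moduli space of genus $g$ surfaces with $n$ marked points. For every unital algebra we determine exactly which of these classes are nonzero. When $n\geq 2$ they are confined to $n\leq 2g-2$ and to degrees between $3n-1$ and $6g-5+n$, and all three bounds are optimal. The same bounds hold for algebras without a unit whose classes are defined on Kontsevich's compactification. In a slightly smaller range we prove a nonvanishing theorem for arbitrary algebras.
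\end{abstract}
\maketitle

\section{Introduction}

In this paper we determine when the cohomology classes produced from a contractible differential graded Frobenius algebra $A$ are nonzero. These classes go back to the dual construction of Kontsevich \cite{kontfeyn}. Chuang and Lazarev \cite{dualfeyn} showed that they belong on a compactification of the moduli space of Riemann surfaces. Hamilton \cite[Theorem 5.6]{ham} obtained them from a noncommutative Batalin-Vilkovisky formalism, as classes $Q_A$ on the compactification $\LL$ of Looijenga \cite{looi}. If a certain operator $\beta$ on $A$ vanishes, they lift to the compactification $\KK$ of Kontsevich \cite{kontairy}.

The earlier results on nontriviality concern this lift. Hamilton \cite[Proposition 8.1]{ham} proved that for a certain $1|1$-dimensional algebra $\Xi$ it has a nonzero component in each Euler characteristic. Barannikov \cite{barmat,barsusy} identified the classes of the queer matrix algebras, of which $\Xi$ is the smallest, with generating functions for products of $\psi$-classes. Neither result decides whether the class $Q_A$ itself is nonzero, because the map from the cohomology of $\KK$ to that of $\LL$ has a large kernel.

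We settle this question in each genus, for each number of marked points and in each degree. Write $Q_A^e$ for the component of $Q_A$ of degree $e-1$, which lives on graphs with $e$ edges. Let $n\geq 2$. Our main result, Theorem \ref{thm_main}, says that if $A$ has a unit, or if $\beta=0$, then $Q_A^e$ is trivial on $\LL$ unless
\begin{equation} \label{eqn_range}
n\leq 2g-2 \qquad\text{and}\qquad 3n\leq e\leq 6g-4+n.
\end{equation}
Inside this range, the class of a unital algebra is nontrivial if and only if an explicit number $c_A(g,n,e)$, computed from the simple factors of $A$, is nonzero. For $\Xi$ this number is $1$ whenever $e\equiv n \pmod 2$, so the range is optimal. For an arbitrary algebra, with no hypothesis on a unit or on $\beta$, we show that $c_A(g,n,e)\neq 0$ still forces nontriviality when $n\leq 2g-3$ and $3n\leq e\leq 6g-8+n$. The case $n=1$, in which the two compactifications agree, is covered by Theorem \ref{thm_kont}.

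The proof has three parts. We first write $Q_A$ as a multiple of $Q_\Xi$ plus a remainder with small support. For algebras without a unit this uses the associative Yang-Baxter equation. Next we show that a cocycle lifting to $\KK$ is trivial on $\LL$ as soon as it vanishes on the curves whose marked points lie on distinct components. Finally we construct cycles consisting of such curves. They are relatives of the cycles of graphs with odd valencies considered by Witten and Kontsevich \cite{kontairy}, see also \cite{igusa,mondello}. As a by-product we find all linear relations on $\LL$ among the combinatorial counterparts of the $\psi$-monomials (Theorem \ref{thm_basis}).

One statement remains out of reach. We expect that for $n\geq 2$ the remainder is trivial on $\LL$ for every algebra. We prove this for products of a unital algebra with a nilpotent one, which include all commutative algebras, but not in general.

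The paper is organized as follows. Section \ref{sec_graphs} recalls the complexes of stable ribbon graphs, and Section \ref{sec_otft} describes $Q_A$ in terms of them. Section \ref{sec_reduce} compares $Q_A$ with $Q_\Xi$. Section \ref{sec_vanish} contains the vanishing criterion, and Section \ref{sec_pairing} constructs the cycles. In Section \ref{sec_main} we assemble the main theorems and give examples.

\subsection{Notation and conventions}

Vector spaces are $\mathbb{Z}/2\mathbb{Z}$-graded, and ideals and subalgebras are homogeneous. Extension of scalars does not affect whether a class vanishes, so we complexify all algebras and work over $\mathbb{C}$.

A \emph{differential graded Frobenius algebra} is a finite-dimensional differential graded associative algebra $A$, not necessarily unital, with a nondegenerate invariant symmetric form for which $d$ is skew-adjoint. The form may be even or odd. A \emph{contraction} is an odd self-adjoint operator $s$ with $[d,s]=\id$. A Hodge decomposition of a contractible algebra is a contraction with $s^2=0$. We write $A^+$ for $A$ with a unit adjoined and $J$ for the Jacobson radical of $A$.

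The algebra $\Xi$ has basis $1,a$, where $a$ is odd, $a^2=1$, $da=1$ and $\langle a,1\rangle=1$. We denote by $\Delta_n$ the closed simplex of dimension $n-1$. Throughout, $n\geq 1$ and $2g-2+n>0$.

\section{Stable ribbon graphs} \label{sec_graphs}

This section fixes our description of the two compactifications, and introduces a way of writing cochains that will take care of most signs.

\subsection{Graph complexes}

\begin{defi}
A \emph{stable ribbon graph} of type $(g,n)$, or simply a \emph{graph}, is a connected graph $\Gamma$ with at least one edge, in which each vertex $v$ is a compact connected oriented surface $S_v$ and the half-edges are attached along disjoint boundary intervals. A vertex which is a disc must have valency at least three. Gluing in a strip for each edge must produce a surface $\Sigma$ of genus $g$ with $n$ boundary components. These are called \emph{faces} and are labeled $1,\ldots,n$.
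\end{defi}

We call the boundary components of the surfaces $S_v$ \emph{circles}. The \emph{length} of a circle is the number of half-edges on it. A circle of length zero is a face meeting no edge, and is called a \emph{free face}. A graph is \emph{odd} if all of its circles have odd length. A vertex is \emph{hyperbolic} if $\chi(S_v)<0$, that is, if it is neither a disc nor an annulus.

If we regard each circle of positive length as a vertex in its own right, we obtain an ordinary ribbon graph whose faces are the nonfree faces of $\Gamma$. Its connected components will be called the \emph{components} of $\Gamma$.

The graph $\Gamma/\ell$ is obtained by absorbing the strip of the edge $\ell$ into the adjacent vertices. Let $C_\bullet$ be spanned by isomorphism classes of graphs of type $(g,n)$ with ordered edges $\ell_1,\ldots,\ell_e$, where reordering acts by the sign. The differential is $\partial\Gamma=\sum_j(-1)^{j-1}\Gamma/\ell_j$ for $e\geq 2$, and is zero for $e=1$. The graphs with a free face span a subcomplex $C^{\mathrm{fr}}_\bullet$.

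\subsection{Relationship to moduli space}

The space $\KK$ is the quotient of $\dm$ in which irreducible components without marked points are contracted. The space $\LL$ is the quotient of $\dm\times\Delta_n$ in which irreducible components without marked points of positive perimeter are contracted. In both cases one remembers the genus and the marked points of each connected contracted subcurve. There is a continuous surjection $\KK\times\Delta_n\to\LL$. We use the following theorem of Kontsevich \cite{kontairy} and Looijenga \cite{looi}; see also \cite{hamcompact,mondello}.

\begin{theorem} \label{thm_cells}
The spaces $\KK$ and $\LL$ are compact Hausdorff, and $\LL$ is an orbi-cell complex with one cell of dimension $e-1$ for each graph with $e$ edges. Faces correspond to marked points, free faces to marked points of perimeter zero, and components to the irreducible components that are not contracted. The complex $C_\bullet$ computes the homology of $\LL$, and $C_\bullet/C_\bullet^{\mathrm{fr}}$ computes the reduced homology of the one point compactification of $\KK\times\Delta_n^\circ$.
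\end{theorem}

A cocycle on $C_\bullet/C^{\mathrm{fr}}_\bullet$ will be called a cocycle \emph{on $\KK$}. The complexes with unlabeled faces in \cite{ham} are the $\mathbb{S}_n$-coinvariants of ours, taken after tensoring with the sign representation when the form on $A$ is odd. Their cohomology injects into that of the labeled complexes, so labeling the faces does not affect whether a class vanishes.

\subsection{Cochains} \label{sec_cochains}

Let $\Lambda(\Gamma)$ be the exterior algebra on odd variables $\eps_\ell$ indexed by the edges of $\Gamma$. A cochain is the same thing as a family of elements $F[\Gamma]\in\Lambda(\Gamma)$ without constant term, natural under isomorphisms, such that
\[ F[\Gamma/\ell]=F[\Gamma]|_{\eps_\ell=0}. \]
Its value $F(\Gamma)$ is the coefficient of $\eps_{\ell_1}\cdots\eps_{\ell_e}$ in $F[\Gamma]$. The other coefficients are its values on contractions of $\Gamma$. The coboundary operator is multiplication by $\sigma:=\sum_\ell\eps_\ell$.

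Suppose that the $i$th face runs along the edges $\ell(1),\ldots,\ell(m)$, in this order and with repetitions. Set
\[ p_i:=\frac{1}{2}\sum_{\alpha}\eps_{\ell(\alpha)}, \qquad \omega_i:=\frac{1}{4}\sum_{\alpha<\alpha'}\eps_{\ell(\alpha)}\eps_{\ell(\alpha')}. \]
Moving the starting point changes $\omega_i$ by a multiple of $p_i$. Hence for $k=(k_1,\ldots,k_n)$ with $k_i\geq 0$ the product
\begin{equation} \label{eqn_pi}
\pi_k:=p_1\omega_1^{k_1}\cdots p_n\omega_n^{k_n}
\end{equation}
is a well-defined cochain. It lives on graphs with $n+2|k|$ edges, where $|k|:=\sum k_i$, and it vanishes on graphs with a free face. Since $\sigma=\sum p_i$, it is a cocycle.

\begin{rem}
The elements $\omega_i$ are modeled on the forms that represent the $\psi$-classes in \cite{kontairy}. Our proofs do not use this interpretation.
\end{rem}

\section{Topological field theories} \label{sec_otft}

Here we describe the cocycle $Q_A$ through the open topological field theory of $A$, and compute it for $\Xi$.

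\subsection{Amplitudes}

A differential graded Frobenius algebra $A$ assigns a $d$-closed tensor to each vertex $S_v$, with one argument for each half-edge. Gluing two intervals corresponds to contracting with the inverse form $x_i\otimes y^i$ \cite[Theorem 2.7]{dualfeyn}. If the form is odd, the sign of the tensor depends on an orientation of $H_1(S_v)$. Such an orientation is fixed by an ordering of the boundary components \cite[Remark 2.6]{dualfeyn}.

Define, with the Koszul signs,
\[ \tau(u):=\pm x_iuy^i \quad (u\in A^+), \qquad H:=\pm\tau(x_i)y^i. \]
The map $\tau$ is that of Higman \cite{higman}. Let $S$ be a vertex of genus $\gamma$ with $b$ circles which is not a disc. Let $u_j\in A^+$ be the product of the arguments on the $j$th circle, and suppose that the first circle has positive length. Building $S$ from a disc by attaching strips shows that its tensor is
\begin{equation} \label{eqn_vertex}
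\pm\langle H^\gamma\tau(u_2)\cdots\tau(u_b),u_1\rangle.
\end{equation}
It is a supertrace in each $u_j$.

Up to sign, $\langle\tau(u),v\rangle$ is the supertrace of an operator $x\mapsto\pm vxu$ on $A$. This operator is nilpotent if $u$ or $v$ lies in $J$. Therefore
\begin{equation} \label{eqn_higman}
\tau(J)=0, \qquad \tau(A^+)\subset J^\perp.
\end{equation}

The operator $\beta$ of \cite{ham} is multiplication by $\tau(1)$. Since $A=A^2+J$, it follows from \eqref{eqn_higman} that $\beta=0$ if and only if $\tau(1)=0$. In that case the tensor of any vertex with a free face is zero.

\subsection{The cocycle}

Extend scalars to a supercommutative algebra, and place an even self-adjoint operator $T_\ell$ on each edge of a graph $\Gamma$. Contracting the tensors of the vertices with $T_\ell(x_i)\otimes y^i$ along the edges produces a scalar $Z_A(\Gamma;T)$. Its sign is fixed by the labeling of the faces. If $T_\ell=\id$, then we may replace $\Gamma$ by $\Gamma/\ell$.

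\begin{defi}
For a contraction $s$ of $A$ we set $Q_A[\Gamma]:=Z_A(\Gamma;T)$, where $T_\ell=\id+\eps_\ell s$.
\end{defi}

Thus $Q_A(\Gamma)$ is the Feynman amplitude of \cite{dualfeyn}, with propagator $s$ on every edge. Our way of writing it is an algebraic version of the forms in \cite{costello,hamtcft}.

For a Hodge decomposition this is the cocycle of \cite{ham}. Indeed, the correspondence of \cite{hamcompact} sends a graph to the Chevalley-Eilenberg chain in which the two halves of each edge carry their own pair of conjugate coordinates. In Wick's formula for the integral that defines $Q_A$ in \cite{ham}, only the pairing along the edges survives. The result is the amplitude above, times a factor $h^{2g-2+n}$ that we omit.

We shall need contractions with $s^2\neq 0$, so we include a proof of the following standard fact; compare \cite{barsusy}.

\begin{prop} \label{prop_indep}
The cochain $Q_A$ is a cocycle whose class does not depend on the contraction. If $\beta=0$, the same is true on $\KK$.
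\end{prop}

\begin{proof}
The self-adjoint operators form a direct summand of the acyclic complex $\mathrm{End}(A)$. Hence two contractions differ by $[d,\kappa]$ with $\kappa$ even and self-adjoint. Introduce an even variable $t$ and an odd variable $\eta$, and put
\[ T_\ell=\id+\eps_\ell(s+t[d,\kappa]+\eta\kappa). \]
Then $[d,T_\ell]=-(\eps_\ell+\eta\partial_t)T_\ell$. For a further odd variable $\zeta$, the operator $\id+\zeta d$ is an automorphism of the Frobenius algebra. Conjugating every $T_\ell$ by it leaves $Z_A(\Gamma;T)$ unchanged, and so $(\sigma+\eta\partial_t)Z_A(\Gamma;T)=0$.

Writing $Z_A(\Gamma;T)=F_0+\eta F_1$, we obtain $\sigma F_0=0$ and $\partial_tF_0=\sigma F_1$. The first equation shows that $F_0$ has no constant term and is a cocycle. The family $F_1$ has no constant term by construction, and integrating the second equation over $[0,1]$ proves the independence. If $\beta=0$, both families vanish on graphs with a free face.
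\end{proof}

For $\Xi$ we always use the contraction $s(1)=a$, $s(a)=0$. Its propagator is $\pm a\otimes a$.

\begin{lemma} \label{lem_odd}
The number $Q_\Xi(\Gamma)$ is an integer, and is nonzero if and only if $\Gamma$ is odd.
\end{lemma}

\begin{proof}
Up to sign, $Q_\Xi(\Gamma)$ is the product of the tensors of the vertices evaluated on $a,\ldots,a$. A disc of valency $m$ contributes $\langle a^{m-1},a\rangle$, which is $1$ for odd $m$ and $0$ for even $m$. In $\Xi$ we have $\tau(1)=0$ and $\tau(a)=\pm 2$, whence $H=\pm 2$. By \eqref{eqn_vertex}, any other vertex contributes $\pm2^{\gamma+b-1}$ if all of its circles have odd length, and $0$ otherwise.
\end{proof}

\section{Reduction to a single algebra} \label{sec_reduce}

In this section we compare the cocycle of an arbitrary contractible differential graded Frobenius algebra $A$ with that of $\Xi$.

An ideal with a unit is generated by a central idempotent. Such an idempotent is killed by $d$, so the ideal is an orthogonal differential graded direct factor. We may therefore write $A$ as a product of simple unital algebras and of an algebra $A'$ that has no simple unital ideal. Since graphs are connected, $Q_A$ is additive over these factors.

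\subsection{Algebras with a unit}

Suppose that $A$ has a unit, and choose an odd element $\theta$ with $d\theta=1$. Write $Z_A(\Sigma;u_1,\ldots,u_n)$ for the tensor of $\Sigma$ with one argument on each face.

\begin{prop} \label{prop_unit}
For the contraction $s(x)=\frac{1}{2}(\theta x+(-1)^{|x|}x\theta)$ we have
\[ Q_A=Z_A(\Sigma;u_1,\ldots,u_n), \qquad u_i=(1+p_i\theta)\exp(-\omega_i\theta^2). \]
\end{prop}

\begin{proof}
Put $X_\ell=\frac{1}{2}\eps_\ell\theta$. Then $\id+\eps_\ell s$ is the operator $x\mapsto(1+X_\ell)x(1+X_\ell)$. Placing it on an edge is the same as placing the identity there and inserting the even element $1+X_\ell$ on both sides of the strip. We may then absorb all of the strips. We are left with the tensor of $\Sigma$, evaluated on the products $u_i=\prod_\alpha(1+X_{\ell(\alpha)})$ around the faces.

We have $X_\ell^2=0$, and $[X_\ell,X_{\ell'}]=-\frac{1}{2}\eps_\ell\eps_{\ell'}\theta^2$ commutes with every $X_{\ell''}$. The Baker-Campbell-Hausdorff formula gives $u_i=\exp(p_i\theta-\omega_i\theta^2)$.
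\end{proof}

For $\Xi$ we take $\theta=a$, which gives our usual contraction. The computation in Lemma \ref{lem_odd} then yields
\begin{equation} \label{eqn_xi}
Q_\Xi=\pm 2^{g+n-1}\sum_k\frac{(-1)^{|k|}}{k_1!\cdots k_n!}\,\pi_k.
\end{equation}
This is the cochain form of Barannikov's formula \cite{barsusy} in the case of $\Xi$.

\subsection{Simple algebras}

A simple algebra is of one of two kinds \cite{wall}. The first is a matrix superalgebra, on which the form is a multiple $\mu\str$ of the supertrace form. The second is $M_N(\mathbb{C})\otimes\Xi$, on which the form is $\mu\tr\otimes\langle-,-\rangle_\Xi$. Both kinds are separable, so their derivations are inner.

In the second case $d=\frac{1}{2}[X\otimes a,-]$ for a matrix $X$, and $d^2=0$ means that $X^2=\lambda^2$ is a scalar. If $\lambda\neq 0$, we call the factor \emph{essential} and put $m:=\tr(X)/\lambda\in\mathbb{Z}$.

\begin{defi}
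If $e\equiv n\pmod 2$ we set
\[ c_A(g,n,e):=\sum\mu^{2-2g-n}\,m^n\,\lambda^{-e}, \]
where the sum is over the essential simple factors of $A$. Otherwise we set $c_A(g,n,e):=0$.
\end{defi}

The choice of the sign of $\lambda$ does not matter. If the form on $A$ is even, then $c_A=0$.

\begin{lemma} \label{lem_simple}
If $A$ is simple, then $Q_A^e=c_A(g,n,e)\,Q_\Xi^e$ for a suitable contraction.
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop_unit}. For a matrix superalgebra,
\[ Z_A(\Sigma;u_1,\ldots,u_n)=\mu^{2-2g-n}\prod_i\str(u_i). \]
Every power of $\theta$ has supertrace zero: the odd powers by parity, the positive even powers because they are commutators, and $1=d\theta$ because it is a boundary. Hence $Q_A=0$.

For $M_N(\mathbb{C})\otimes\Xi$ we have $\theta=\Theta\otimes a$ with $X\Theta+\Theta X=2$, and
\[ Z_A(\Sigma;\theta^{j_1},\ldots,\theta^{j_n})=\mu^{2-2g-n}\prod_i\tr(\Theta^{j_i})\cdot Z_\Xi(\Sigma;a^{j_1},\ldots,a^{j_n}). \]
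The last factor vanishes unless every $j_i$ is odd, and the terms that contribute to $Q^e_A$ have $\sum j_i=e$. If $\lambda\neq0$, take $\Theta=X^{-1}$. Then $\tr(\Theta^j)=m\lambda^{-j}$ for odd $j$, as required. If $\lambda=0$, replace $\Theta$ by $\frac{1}{2}\Theta X\Theta$. This is another solution and has square zero, so $Q_A=0$.
\end{proof}

\subsection{Algebras without simple factors}

In this subsection $A$ is contractible and has no simple unital ideal. Invariance of the form gives $I^\perp I=II^\perp=0$ for every ideal $I$.

\begin{lemma} \label{lem_hyp}
We have $J^\perp\subset J$, and the tensor of every hyperbolic vertex is zero.
\end{lemma}

\begin{proof}
The ideal $J^\perp$ is a bimodule over the semisimple algebra $A^+/J$, and so is completely reducible. If its image in $A/J$ were nonzero, it would contain an ideal mapping isomorphically onto a simple factor of $A/J$. This is excluded. Thus $J^\perp\subset J$, and consequently $J^\perp J^\perp=0$.

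By \eqref{eqn_higman}, any product $\tau(u)\tau(u')$ is zero. Also $\tau(x_i)\otimes y^i$ lies in $J^\perp\otimes J^\perp$, so $H=0$. A hyperbolic vertex has $\gamma\geq1$ or $b\geq3$, and hence \eqref{eqn_vertex} vanishes.
\end{proof}

The tensors of annuli need not vanish. To control them we use the following lemma. Equation \eqref{eqn_ybe} is the operator form of the associative Yang-Baxter equation, for which see \cite{aguiar}. Passing to the support of a solution is a standard device in that theory.

\begin{lemma} \label{lem_ybe}
Let $D$ be a finite-dimensional algebra. Let $r\in D\otimes D$ be a homogeneous symmetric or skew-symmetric tensor whose associated map $R:D^*\to D$ satisfies
\begin{equation} \label{eqn_ybe}
R(f)R(f')=R\bigl(\pm f\cdot R(f')\pm R(f)\cdot f'\bigr)
\end{equation}
for all homogeneous $f,f'$. Then every full contraction of a positive number of copies of $r$ with tensors of the form $\phi(u_1\cdots u_l)$ is zero, provided that each of the functionals $\phi$ vanishes on homogeneous nilpotent elements.
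\end{lemma}

\begin{proof}
We use induction on $\dim D$, the case $D=0$ being clear. The hypotheses and the value of the contraction are unchanged if we divide $D$ by its radical. They are also unchanged if we replace $D$ by the image of $R$, which is a subalgebra by \eqref{eqn_ybe} and whose tensor square contains $r$.

If neither step lowers the dimension, then $D$ is semisimple and $R$ is bijective. In particular $D$ has a unit. Taking $f=f'=R^{-1}(1)$ in \eqref{eqn_ybe} gives $1=\pm1\pm1$, which is impossible.
\end{proof}

\begin{prop} \label{prop_disc}
There is a contraction for which $Q_A(\Gamma)=0$ whenever some component of $\Gamma$ contains no disc vertex.
\end{prop}

\begin{proof}
Let $B:=A/(J+dJ)$, which is a semisimple differential graded algebra, and let $D:=H(B)$. The differential graded ideal $N:=(J+dJ)^\perp$ is a $B$-bimodule, and the form identifies it with $B^*$ up to parity. By Lemma \ref{lem_hyp} we have $N\subset J$. Therefore any contraction $s$ restricts to an odd chain map $N\to B$. Equivalently, the image of the propagator in $B\otimes B$ is a cycle.

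By the K\"unneth theorem this cycle is homologous to an element of $Z\otimes Z$, where $Z\subset B$ is the subalgebra of cycles. Lift a bounding element to $A\otimes A$ and symmetrize it. This changes $s$ by a term $[d,\kappa]$, after which the image of the propagator lies in $Z\otimes Z$. Let $r$ be its class in $D\otimes D$.

For cycles $f,f'\in N$ we have $d(sf\cdot sf')=f\cdot sf'\pm sf\cdot f'$. Hence
\[ sf\cdot sf'=s(f\cdot sf'\pm sf\cdot f')+ds(sf\cdot sf'). \]
Projecting to $D$ shows that $r$ satisfies \eqref{eqn_ybe}.

Next consider a functional $\phi=\langle\tau(u),-\rangle$, with $u\in A^+$. It vanishes on $J$ by \eqref{eqn_higman}. It vanishes on $dJ$ as well, because the tensor of the annulus is $d$-closed. So $\phi$ is a supertrace on $B$. It follows that $\phi$ kills the homogeneous nilpotent elements of $B$. It also kills $dB$, since $d$ is inner on $B$. Thus $\phi$ descends to $D$.

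Suppose that the class of a homogeneous cycle $z$ is nilpotent in $D$. Choose $j$ so that $z^{2j}$ is a boundary. There is an idempotent $f$, which is a polynomial in $z^{2j}$ without constant term, such that $z-zf$ is nilpotent. As $zf$ is a boundary, $\phi(z)=0$. So $\phi$ is a functional of the kind allowed in Lemma \ref{lem_ybe}.

Now let $\Gamma$ have a component without disc vertices. By Lemma \ref{lem_hyp} we may assume that every circle of this component bounds an annulus. The tensor of an annulus is a sum of products of functionals $\phi$ as above, one for each circle of positive length. After this expansion, each term of $Q_A(\Gamma)$ is a product over the components of $\Gamma$. The factor belonging to our component is zero by Lemma \ref{lem_ybe}.
\end{proof}

\subsection{The general case}

\begin{theorem} \label{thm_structure}
Every contractible differential graded Frobenius algebra $A$ has a contraction for which
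\[ Q_A^e=c_A(g,n,e)\,Q_\Xi^e+R_A^e, \]
where the cocycle $R_A$ has the following properties.
\begin{enumerate}
\item It vanishes on graphs with a hyperbolic vertex, and on graphs with a component containing no disc vertex.
\item If $\beta=0$, it vanishes on graphs with a free face.
\item If $A$ has a unit, then $R_A=0$.
\item If $A$ is the product of a unital algebra and a nilpotent algebra, then $R_A$ vanishes on graphs with a vertex that is not a disc.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem_simple} to the simple factors and set $R_A:=Q_{A'}$. Then (1) follows from Lemma \ref{lem_hyp} and Proposition \ref{prop_disc}, and (2) follows from \eqref{eqn_vertex}.

On a unital factor of $A'$ we use instead the contraction of Proposition \ref{prop_unit}. The surface $\Sigma$ has negative Euler characteristic, so this factor contributes zero by Lemma \ref{lem_hyp}. On a nilpotent factor $\tau=0$ by \eqref{eqn_higman}, so only discs contribute. This proves (3) and (4).
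\end{proof}

\section{Vanishing on the Looijenga compactification} \label{sec_vanish}

We now give a criterion for a cocycle on $\KK$ to become trivial on $\LL$. Throughout this section $n\geq2$.

\begin{defi}
A graph is \emph{separated} if it has no free face and each of its components has exactly one face. We write $e_i$ for the number of edges in the component of the $i$th face.
\end{defi}

\subsection{A criterion for exactness}

\begin{prop} \label{prop_exact}
A cocycle that vanishes on all graphs with a free face and on all separated graphs is a coboundary on $\LL$.
\end{prop}

\begin{proof}
The graphs of these two kinds together form a closed subcomplex of $\LL$. By Theorem \ref{thm_cells}, its complement $O$ consists of the curves for which all perimeters are positive and some irreducible component carries at least two marked points. We must show that the map $H_c^\bullet(O)\to H^\bullet(\LL)$ is zero. It suffices to find an open set $W$ with $O\subset W\subset\LL$ and $H_c^\bullet(W)=0$.

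For $x\in\KK$, let $M(x)\subset\{1,\ldots,n\}$ consist of those marked points that have the least label on their irreducible component. For two marked points, lying on the same irreducible component is an open condition. Hence $\{x:j\in M(x)\}$ is closed for each $j$, and
\[ W:=\bigl\{(x,q)\in\KK\times\Delta_n: M(x)\neq\{1,\ldots,n\}\text{ and }q_j>0\text{ for all }j\in M(x)\bigr\} \]
is open in $\KK\times\Delta_n$.

We claim that no point $(x,q)$ of $W$ is identified with another point under $\KK\times\Delta_n\to\LL$. Every irreducible component of $x$ with a marked point has one of positive perimeter, so nothing further is contracted. In the image, each marked point is therefore a smooth point, has genus label zero, and is distinct from the other marked points. By stability, contracting a subcurve that contains a marked point never produces such a point. So any other preimage also undergoes no further contraction, and equals $(x,q)$. The map $\KK\times\Delta_n\to\LL$ is a quotient map. It therefore identifies $W$ with an open subset of $\LL$, and this subset contains $O$.

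A nonempty fiber of $W\to\KK$ is the complement in $\Delta_n$ of a nonempty proper collection of closed facets. The union of these facets is a cone, with apex at any vertex of $\Delta_n$ whose label is not in $M(x)$. Hence the fiber has no compactly supported cohomology. The Leray spectral sequence with compact supports gives $H_c^\bullet(W)=0$.
\end{proof}

\subsection{Separated graphs}

\begin{lemma} \label{lem_count}
Every separated graph satisfies
\[ \sum_{i=1}^n\left\lceil\frac{e_i-2}{3}\right\rceil\leq 2g-2 \qquad\text{and}\qquad \sum_{i=1}^ne_i\leq 6g-4+n. \]
If the $i$th component contains a disc vertex, then $e_i\geq3$.
\end{lemma}

\begin{proof}
Suppose that the $i$th component has genus $g_i$, and has $m_i$ circles that bound discs and $r_i$ circles that do not. The graph is connected and $n\geq2$, so $r_i\geq1$. Put $w_i:=2g_i-2+r_i$. From $m_i+r_i-e_i+1=2-2g_i$ and $2e_i\geq3m_i+r_i$ we obtain
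\begin{equation} \label{eqn_edges}
e_i\leq 3w_i+3-r_i.
\end{equation}
Let $v$ range over the vertices that are not discs, and let $b_v$ be the number of circles of $v$. Computing the Euler characteristic of $\Sigma$ with its faces capped off gives
\[ \sum_iw_i=2g-2+\sum_v\chi(S_v)\leq 2g-2. \]
Since $e_i\leq3w_i+2$, the first inequality follows.

We have $b_v-3\chi(S_v)\geq2(b_v-1)$ for each $v$, and connectedness gives $\sum_v(b_v-1)\geq n-1$. Summing \eqref{eqn_edges} therefore yields
\[ \sum_ie_i\leq 6g-6+3n-\sum_v\bigl(b_v-3\chi(S_v)\bigr)\leq 6g-4+n. \]

Finally, if $m_i\geq1$ and $e_i\leq2$, then $m_i=r_i=1$ and $e_i=2$. This makes $m_i+r_i-e_i+1$ odd, which is impossible.
\end{proof}

\section{Pairing with cycles} \label{sec_pairing}

To prove nontriviality we need cycles. We obtain them by using the values of $Q_\Xi$ as coefficients, so that the pairing with $Q_\Xi$ is a sum of squares.

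\subsection{Construction of cycles}

Let $\mathcal{G}_e$ be the finite set of graphs of type $(g,n)$ without free faces on the set of half-edges $\{1^\pm,\ldots,e^\pm\}$, where $\ell_j=\{j^+,j^-\}$. For $\mathcal{S}\subset\mathcal{G}_e$ put
\[ z(\mathcal{S}):=\sum_{\Gamma\in\mathcal{S}}Q_\Xi(\Gamma)\,\Gamma. \]
By Lemma \ref{lem_odd},
\begin{equation} \label{eqn_positive}
Q_\Xi(z(\mathcal{S}))=\sum_{\Gamma\in\mathcal{S}}Q_\Xi(\Gamma)^2>0 \quad\text{if $\mathcal{S}$ contains an odd graph.}
\end{equation}

For $n\geq2$ and $e=n+2|k|$, let $\mathcal{S}_k\subset\mathcal{G}_e$ consist of the separated graphs with $e_i=2k_i+1$ for all $i$. Let $\mathcal{G}_e^{\mathrm{hyp}}\subset\mathcal{G}_e$ and $\mathcal{S}_k^{\mathrm{hyp}}\subset\mathcal{S}_k$ consist of the graphs with a hyperbolic vertex.

\begin{prop} \label{prop_cycle}
The chains $z(\mathcal{G}_e)$ and $z(\mathcal{G}_e^{\mathrm{hyp}})$ are cycles in $C_\bullet/C^{\mathrm{fr}}_\bullet$. If every $k_i\geq1$, then $z(\mathcal{S}_k)$ and $z(\mathcal{S}_k^{\mathrm{hyp}})$ are cycles in $C_\bullet$.
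\end{prop}

\begin{proof}
Let $\mathcal{S}$ be one of the four sets. We may assume that $e\geq2$. As $\mathcal{S}$ is invariant under renumbering the edges,
\[ \partial z(\mathcal{S})=e\sum_{\Gamma\in\mathcal{S}}Q_\Xi(\Gamma)\,\Gamma/\ell_1. \]
Fix a graph $\Gamma'$ without free faces on the half-edges $2^\pm,\ldots,e^\pm$. Let $\mathcal{E}$ be the set of those $\Gamma\in\mathcal{S}$ for which $\Gamma/\ell_1=\Gamma'$. We will show that $\sum_{\Gamma\in\mathcal{E}}Q_\Xi(\Gamma)=0$.

We may assume that $\mathcal{E}$ contains an odd graph. Contracting an edge either merges two circles or splits one circle in two, and it lowers their total length by two. Hence $\Gamma'$ has a circle of even length. This length is positive, because $\Gamma'$ has no free face. Let $\rho$ be the cyclic permutation of the half-edges on this circle.

For $\Gamma\in\mathcal{E}$, define $\rho\Gamma$ by transporting the vertices of $\Gamma$ along $\rho$ and keeping the edges unchanged. The permutation $\rho$ preserves the vertices of $\Gamma'$, so $(\rho\Gamma)/\ell_1=\Gamma'$, and this labels the faces of $\rho\Gamma$.

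The vertices of $\rho\Gamma$ have the same topological types as those of $\Gamma$. Moreover, the two sides of the strip $\ell_1$ lie on the same circles of $\Gamma'$ as before. If $\Gamma$ is separated, then so is $\Gamma'$, and each circle of $\Gamma'$ meets only one face. In that case $\rho\Gamma$ is separated and has the same numbers $e_i$ as $\Gamma$. Thus $\rho$ permutes $\mathcal{E}$ for all four choices of $\mathcal{S}$.

To compute $Q_\Xi(\Gamma)$, first contract along $\ell_1$ with the propagator. This gives a tensor whose arguments are indexed by the half-edges of $\Gamma'$. Then evaluate this tensor on $a,\ldots,a$, with a sign that depends only on $\Gamma'$ and on an ordering of its circles. Replacing $\Gamma$ by $\rho\Gamma$ preserves the ordering of the circles and permutes the arguments by $\rho$. A cyclic permutation of an even number of odd vectors has Koszul sign $-1$. Hence $Q_\Xi(\rho\Gamma)=-Q_\Xi(\Gamma)$, and the sum vanishes.

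It follows that $\partial z(\mathcal{S})\in C^{\mathrm{fr}}_\bullet$. If every $k_i\geq1$, then each face of a graph in $\mathcal{S}_k$ meets at least three edges. Contracting one edge cannot create a free face, so the boundary is zero.
\end{proof}

\subsection{Odd graphs}

In view of \eqref{eqn_positive}, it remains to find odd graphs. We construct large ones and then contract them.

\begin{lemma} \label{lem_descend}
Let $\Gamma$ be an odd graph with $e$ edges.
\begin{enumerate}
\item If $n\leq e'\leq e$ and $e'\equiv n\pmod2$, then some contraction of $\Gamma$ is odd and has $e'$ edges.
\item If $\Gamma\in\mathcal{S}_k$ and $0\leq l_i\leq k_i$ for all $i$, then some contraction of $\Gamma$ is isomorphic to an odd graph in $\mathcal{S}_l$.
\end{enumerate}
If $\Gamma$ has a hyperbolic vertex, so do these contractions.
\end{lemma}

\begin{proof}
Fix a starting point on each face. By \eqref{eqn_xi}, the part of $Q_\Xi[\Gamma]$ of degree $n+2j$ is a nonzero multiple of $p_1\cdots p_n(\sum\omega_i)^j$. The part of degree $e$ is nonzero by Lemma \ref{lem_odd}. Hence so is the part of degree $e'$, which divides it. One of its monomials corresponds to a contraction of $\Gamma$ on which $Q_\Xi$ is nonzero, and this proves (1).

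On a graph in $\mathcal{S}_k$, the elements $p_i$ and $\omega_i$ involve only the edges of the $i$th component. So $\pi_k$ is the only term of \eqref{eqn_xi} that contributes to $Q_\Xi(\Gamma)$. Thus $\pi_k[\Gamma]\neq0$, and its divisor $\pi_l[\Gamma]$ is nonzero too. A monomial of the latter gives the graph required in (2).

Absorbing strips never raises the Euler characteristic of a vertex, which proves the last assertion.
\end{proof}

\begin{lemma} \label{lem_build}
Let $n\geq2$. Suppose that integers $w_i,g_i$ satisfy
\[ w_i\geq1, \qquad \sum w_i=2g-2, \qquad 0\leq g_i\leq\lceil w_i/2\rceil, \qquad \sum g_i\leq g. \]
Then $\mathcal{S}_k$ contains an odd graph, where $k_i=w_i+g_i$.
\end{lemma}

\begin{proof}
Put $r_i:=w_i+2-2g_i\geq1$. The sum $\sum r_i$ is even and is at least $2n-2$. So there is a connected multigraph $G$, with loops allowed, whose $n$ vertices have valencies $r_i$.

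For each $i$ choose an ordinary ribbon graph of genus $g_i$ with one face and $r_i$ univalent vertices, all other vertices being trivalent. If $g_i=0$, then $r_i\geq3$ and we take a planar tree. If $g_i\geq1$, we take the dual of a triangulation with one vertex and attach $r_i$ legs at interior points of its edges. This ribbon graph has $6g_i-3+2r_i=2k_i+1$ edges.

Now join the univalent vertices in pairs by annuli, as prescribed by the edges of $G$. The resulting graph is separated and odd. It has genus $g$ because $\sum w_i=2g-2$.
\end{proof}

\subsection{The classes $\pi_k$}

\begin{theorem} \label{thm_basis}
Let $n\geq2$. The class of $\pi_k$ on $\LL$ is nonzero if and only if
\begin{equation} \label{eqn_admissible}
k_i\geq1\text{ for all }i, \qquad |k|\leq3g-2, \qquad \sum_{i=1}^n\left\lceil\frac{2k_i-1}{3}\right\rceil\leq2g-2.
\end{equation}
The nonzero classes $\pi_k$ are linearly independent.
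\end{theorem}

\begin{proof}
If $k_j=0$, then $\pi_k=\pm\sigma\prod_{i\neq j}p_i\omega_i^{k_i}$ is a coboundary. In general, the only separated graphs on which $\pi_k$ can be nonzero have $e_i=2k_i+1$. If one of the last two inequalities fails, there are no such graphs by Lemma \ref{lem_count}. Then $\pi_k$ is a coboundary by Proposition \ref{prop_exact}.

Suppose that \eqref{eqn_admissible} holds. We claim that $\mathcal{S}_k$ contains an odd graph. If $|k|<2g-2$, we may increase the entries of $k$ until $|k|=2g-2$ without violating \eqref{eqn_admissible}. By Lemma \ref{lem_descend} it therefore suffices to treat the case $|k|\geq2g-2$. Choose integers $w_i$ with sum $2g-2$ such that $\lceil(2k_i-1)/3\rceil\leq w_i\leq k_i$, and put $g_i:=k_i-w_i$. Then $0\leq 2g_i\leq w_i+1$ and $\sum g_i\leq g$. Lemma \ref{lem_build} proves the claim.

Every $\pi_l$ with $l\neq k$ vanishes on the cycle $z(\mathcal{S}_k)$. By \eqref{eqn_xi} and \eqref{eqn_positive}, the cocycle $\pi_k$ does not. This proves both nonvanishing and linear independence.
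\end{proof}

\section{The main theorems and examples} \label{sec_main}

We can now determine the classes $Q_A$ on both compactifications. In the two theorems below, $A$ is a contractible differential graded Frobenius algebra whose form may have either parity.

\subsection{Nontriviality}

\begin{theorem} \label{thm_main}
Let $n\geq2$, and consider the class of $Q_A^e$ in $H^{e-1}(\LL)$.
\begin{enumerate}
\item If $A$ has a unit, or if $\beta=0$, then the class is zero unless
\[ n\leq2g-2 \qquad\text{and}\qquad 3n\leq e\leq6g-4+n. \]
\item Suppose that $A$ has a unit, or more generally is the product of a unital algebra and a nilpotent algebra. Then the class equals $c_A(g,n,e)[Q_\Xi^e]$. It is nonzero if and only if the inequalities in \textup{(1)} hold and $c_A(g,n,e)\neq0$.
\item For arbitrary $A$, the class is nonzero whenever $c_A(g,n,e)\neq0$, $n\leq2g-3$ and $3n\leq e\leq6g-8+n$.
\end{enumerate}
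\end{theorem}

\begin{proof}
We begin with $\Xi$. By \eqref{eqn_xi} and Theorem \ref{thm_basis}, the class of $Q_\Xi^e$ is nonzero if and only if $e=n+2|k|$ for some $k$ satisfying \eqref{eqn_admissible}. This forces $e\equiv n\pmod 2$ and the inequalities \eqref{eqn_range}.

Conversely, let $n\leq2g-2$ and put $w=(2g-1-n,1,\ldots,1)$. Any $k$ with $1\leq k_i\leq w_i+\lceil w_i/2\rceil$ satisfies the last inequality of \eqref{eqn_admissible}. Some $w_i$ is odd, so $\sum\lceil w_i/2\rceil\geq g$. Hence $|k|$ takes every value from $n$ to $3g-2$ among such $k$. This proves (2) for $\Xi$.

Now write $Q_A^e=c_A(g,n,e)Q_\Xi^e+R_A^e$ as in Theorem \ref{thm_structure}. In case (2), the cocycle $R_A$ is supported on ordinary ribbon graphs. These have no free face, and for $n\geq2$ they are not separated. So $R_A$ is a coboundary by Proposition \ref{prop_exact}. This proves (2), and with it (1) for unital algebras.

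If $\beta=0$, then $R_A$ vanishes on graphs with a free face. Suppose that $R^e_A$ is nonzero on a separated graph. Then every component of that graph contains a disc vertex. By Lemma \ref{lem_count} we have $e_i\geq3$ for all $i$, and the inequalities of that lemma imply \eqref{eqn_range}. Outside this range, $R_A^e$ is therefore a coboundary by Proposition \ref{prop_exact}. This completes the proof of (1).

For (3), apply the construction of Lemma \ref{lem_build} in type $(g,n+1)$ with $w=(2g-2-n,1,\ldots,1)$. The first $n$ entries of $w$ have sum $2g-3$, so we may choose the $g_i$ with $g_{n+1}=1$ and $\sum g_i=g$. The last component is attached by a single annulus. Replace this component and this annulus by one vertex of genus one and valency one. The result is an odd graph of type $(g,n)$ in $\mathcal{S}_k^{\mathrm{hyp}}$, where every $k_i\geq 1$ and $|k|=3g-4$.

Since $c_A(g,n,e)\neq0$, we have $e\equiv n\pmod 2$. Choose $l$ with $1\leq l_i\leq k_i$ and $e=n+2|l|$. By Lemma \ref{lem_descend}, the set $\mathcal{S}_l^{\mathrm{hyp}}$ contains an odd graph. The cocycle $R_A$ vanishes on the cycle $z(\mathcal{S}_l^{\mathrm{hyp}})$. By \eqref{eqn_positive}, the value of $Q_A$ on this cycle is a positive multiple of $c_A(g,n,e)$.
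\end{proof}

On Kontsevich's compactification the answer is quite different. When $n=1$ there are no free faces, so the next theorem also describes the classes on $\mathcal{L}_{g,1}$.

\begin{theorem} \label{thm_kont}
Suppose that $\beta=0$ or $n=1$, and consider the class of $Q_A^e$ on $\KK$.
\begin{enumerate}
\item If $A$ has a unit, then the class is nonzero if and only if $c_A(g,n,e)\neq0$ and $n\leq e\leq6g-6+3n$.
\item In general, the class is nonzero whenever $c_A(g,n,e)\neq0$, $g\geq1$ and $n\leq e\leq6g-10+3n$.
\end{enumerate}
\end{theorem}

\begin{proof}
No graph has more than $6g-6+3n$ edges, and $Q^e_\Xi=0$ for $e<n$ by \eqref{eqn_xi}. A trivalent ribbon graph is odd and has $6g-6+3n$ edges. By Lemma \ref{lem_descend}, the set $\mathcal{G}_e$ contains an odd graph for every $e\equiv n\pmod 2$ in the range of (1). Pairing with $z(\mathcal{G}_e)$ and using Theorem \ref{thm_structure} proves (1).

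If the range in (2) is nonempty, there is a ribbon graph of type $(g-1,n)$ with one univalent vertex and all other vertices trivalent. It has $6g-10+3n$ edges. Giving the univalent vertex genus one produces an odd graph with a hyperbolic vertex. Now apply Lemma \ref{lem_descend} and pair with $z(\mathcal{G}_e^{\mathrm{hyp}})$, on which $R_A$ vanishes.
\end{proof}

\begin{rem}
For $\Xi$, part (1) can also be deduced from Barannikov's formula \cite{barsusy} and the positivity of $\psi$-class intersection numbers. The proof given here uses no intersection theory.
\end{rem}

\subsection{Examples}

On the spaces $\LL$, the class $Q_\Xi$ has a nonzero component in every negative Euler characteristic except $-2$. For odd Euler characteristics we take $n=1$, and for even ones below $-2$ we take $n=2$. Euler characteristic $-2$ corresponds to $(g,n)=(1,2)$ and $(0,4)$, both of which lie outside \eqref{eqn_range}. So the analogue of \cite[Proposition 8.1]{ham} for the Looijenga compactification has exactly one exception. The first nonzero classes with $n\geq2$ occur on $\mathcal{L}_{2,2}$, in degrees $5$, $7$ and $9$.

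The algebra $M_N(\mathbb{R})\otimes\Xi$, which gives the matrix integrals of \cite{ham}, has $\mu=\lambda=1$ and $m=N$. Its class is $N^n[Q_\Xi]$, and is nonzero in exactly the same degrees as $[Q_\Xi]$.

Finally, let $A$ have basis $a,b$ with $a$ odd, $da=a^2=b$ and $\langle a,b\rangle=1$, all other products being zero. This algebra is nilpotent, so $c_A=0$ and $\beta=0$. Its cocycle agrees with $Q_\Xi$ on trivalent ribbon graphs and vanishes on all other graphs. Its class on $\KK$ is therefore nonzero in the top degree. This shows that neither the hypothesis $n\geq2$ in Theorem \ref{thm_main}(2) nor the unit in Theorem \ref{thm_kont}(1) can be dropped.

\end{document}
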